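\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\sm}{\smallsetminus}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\sP}{\mathsf P}
\newcommand{\cC}{\mathcal C}

\title{On semistability, divergence and sci growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group $G$ with quadratic Dehn function and linear divergence
has free abelian $H^2(G;\Z G)$, and that it is semistable at infinity provided
it has no infinite locally finite subgroup. The proof runs a random walk on
coverings of the punctured Cayley complex. We also prove that every lattice in
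a connected Lie group which is sci (simply connected at infinity) has linear
sci growth. This settles the problem on lattices left open by Funar,
Giannoudovardi and Otera.

\vspace{0.1cm}
\noindent {\bf Keywords:} semistability, simple connectivity at infinity,
Dehn function, divergence, lattices in Lie groups.

\vspace{0.1cm}
\noindent {\bf MSC Subject:} 20 F 65, 20 F 69, 22 E 40, 57 M 07.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely presented group and $X$ its Cayley complex, that is, the
universal covering of a finite presentation complex. We write $|x|$ for the word
length and $B(x,n)$ for the ball of radius $n$ about $x$, and we put $B(n)=B(1,n)$.
When $G$ is one-ended, $U_n$ denotes the unbounded component of the subcomplex
spanned by the vertices outside $B(n)$.

\begin{definition}
A one-ended group $G$ is {\em semistable} if, for every $k$, the image of
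$\pi_1U_n\to\pi_1U_k$ is the same for all large $n$, the base points being taken
along a fixed proper ray. A group $G$ is {\em sci} if for every $k$ there is $n$
such that all loops outside $B(n)$ are null homotopic outside $B(k)$.
\end{definition}

Two old questions dominate the subject (see \cite{G,Man}). Is every finitely
presented group semistable? Is $H^2(G;\Z G)$ always free abelian? The second
is attributed to Hopf, and its answer is positive for semistable groups \cite{GM}.
Semistability is known for hyperbolic groups \cite{BM,Bo,Sw}, for cubulated groups
\cite{Sh}, and for groups with an infinite finitely generated commensurated subgroup
of infinite index \cite{CM}. It is preserved by amalgamation over finitely
generated subgroups \cite{MT}. These results rest on curvature or on special
subgroups. Our first aim is to derive semistability from the growth of two
classical quasi-isometry invariants.

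\begin{definition}
The group $G$ has {\em quadratic Dehn function} if loops of length $n$ bound
van Kampen diagrams with $O(n^2)$ cells. An infinite group has {\em linear
divergence} if there is an integer $\kappa$ such that, for all $n\geq1$, any two vertices
$a,b$ outside $B(\kappa n)$ are joined outside $B(n)$ by a path of length at most
$\kappa(|a|+|b|)$.
\end{definition}

Linear divergence is equivalent to the absence of cut points in all asymptotic
cones \cite{DMS}, and it forces $G$ to be one-ended. Our main result is:

\begin{theorem}\label{main}
Let $G$ be a finitely presented group with quadratic Dehn function and linear
divergence.
\begin{enumerate}
\item The group $H^2(G;\Z G)$ is free abelian.
\item If $G$ has no infinite locally finite subgroup, for instance if it is
virtually torsion-free, then $G$ is semistable.
\end{enumerate}
\end{theorem}

Automatic groups have quadratic Dehn function \cite{E}. A group which satisfies a
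law and is not virtually cyclic has no cut points in its asymptotic cones \cite{DS}.
Thus we obtain:

\begin{corollary}
Statements (1) and (2) hold for automatic groups with linear divergence, and for
one-ended groups with quadratic Dehn function which satisfy a law.
\end{corollary}

Here is the idea of the proof. If semistability fails, then coverings of $X$ with
finitely many cells removed contain finite separating walls which cannot be pushed
into $B(n)$, for arbitrarily large $n$. A diagram of area $n^2$ has only
$O(n^2)$ translates through the removed cells. Together with a random walk of $n$
steps, this shows that a wall can be chosen of size $O(n)$, in a suitable sense.
Such a wall is essentially one-dimensional, and a theorem of Papasoglu then
splits the group.

The use of minimal walls comes from Dunwoody \cite{Du}, and that of energy from
Gromov's proof of Stallings' theorem \cite{Ka}. The count of translates is a
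two-dimensional analogue of an argument of Coulhon and Saloff-Coste \cite{CS}.

We turn next to the metric refinement of the sci due to Funar and Otera \cite{FO}.

\begin{definition}
The {\em sci growth} $V_G(k)$ of a sci group is the least $n$ such that all loops
outside $B(n)$ are null homotopic outside $B(k)$. The group has {\em linear sci} if
$V_G(k)=O(k)$.
\end{definition}

Both the sci and the linear sci are quasi-isometry invariants \cite{FO}. Uniform
lattices in nilpotent and in semisimple Lie groups were treated in \cite{FO}.
Funar, Giannoudovardi and Otera \cite{FGO} added the lattices in $SO(n,1)$ and the
higher rank lattices of $\Q$-rank one. They expected the linear sci for the other
non-uniform lattices as well, and singled out polycyclic groups as the
remaining obstacle to a general statement. We prove:

\begin{theorem}\label{lattices}
Every sci lattice in a connected Lie group has linear sci.
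\end{theorem}

This includes all sci polycyclic groups. The proof is independent of Theorem
\ref{main}. It uses quantitative forms of theorems of Mihalik \cite{Mi1,Mi2}, which
also apply to mapping class groups and to ${\rm Out}(F_n)$.

\begin{remark}
We do not answer the two questions above for arbitrary finitely presented groups.
The hypothesis on locally finite subgroups is used only in the last step of the
proof, but we have not been able to remove it. Theorem \ref{main} gives no bound
on the sci growth.
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries on coverings}\label{prelim}

Let $G$ be one-ended. A bi-infinite geodesic passes through each vertex $x$. If
$|x|>2n$, then one of its two halves at $x$ misses $B(n)$. In particular every vertex
outside $B(2n)$ lies in $U_n$. This is the linearity of the end-depth from
\cite{FGO}.

Let $D$ be a finite set of $2$-cells whose vertices lie in $B(r)$, and let $X_D$ be
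obtained from $X$ by removing their interiors. For $n\geq r$ we denote by
\[ H_n\subset\pi_1X_D \qquad{\rm and}\qquad L_n\subset H_1(X_D;\Z) \]
the images of $\pi_1U_n$ and of $H_1(U_n;\Z)$. Both sequences decrease.

\begin{lemma}\label{ML}
If for every $D$ the sequence $H_n$ is eventually constant, then $G$ is
semistable. If for every $D$ the sequence $L_n$ is eventually constant, then
$H^2(G;\Z G)$ is free abelian.
\end{lemma}
\begin{proof}
Let $D$ consist of the $2$-cells which are not in $U_k$. Then $X_D$ is obtained from $U_k$
by adding vertices and edges, so $U_k\to X_D$ is injective on $\pi_1$ and on $H_1$.
This proves the first claim. For the second, recall that $H^2(G;\Z G)$ is free
abelian if and only if for every $k$ the images of $H_1(U_n)\to H_1(U_k)$ stabilize
\cite{GM,G}.
\end{proof}

\begin{definition}
A {\em critical covering of radius $n>r$} is a connected covering $p:Y\to X_D$,
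together with a component $U$ of $p^{-1}(U_n)$, such that $U\to U_n$ has degree one,
while the component of $p^{-1}(U_{n-1})$ containing $U$ has degree greater than one.
\end{definition}

If $H_{n-1}\neq H_n$, then the covering associated to $H_n$ is critical. If
$L_{n-1}\neq L_n$, then so is the regular covering with group $H_1(X_D)/L_n$.

We identify $U$ with its set of vertices and put $|y|=|p(y)|$. Words in the
generators permute the vertices of $Y$ by path lifting, and we write this action on
the right. A set $A$ of vertices of $Y$ is {\em admissible} if it differs from $U$
by a finite set. Its {\em wall} $\partial A$ is the finite set of edges having
exactly one end point in $A$.

\begin{lemma}\label{far}
The wall of an admissible set contains an edge lying over $U_{n-1}$.
\end{lemma}
\begin{proof}
Some path over $U_{n-1}$ joins $U$ to a vertex of $p^{-1}(U_n)\sm U$. Prolong it at
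both ends by lifts of proper rays in $U_n$. One end of the resulting line is eventually in
$A$, and the other is eventually outside $A$.
\end{proof}

For the rest of this section $G$ satisfies the hypotheses of Theorem \ref{main}.
The letter $C$ stands for constants which may depend on the presentation and on $D$,
but not on $n$ or $Y$. For a critical covering of radius $n$ set
\[ \beta(Y)=\max_w\ \#\{y : \one_U(y)\neq\one_U(yw)\}, \]
where $w$ runs over the words of length at most $(2\kappa+2)(6\kappa+3)n$ which
are trivial in $G$.

\begin{lemma}\label{count}
We have $\beta(Y)\leq Cn^2$.
\end{lemma}
\begin{proof}
Fix a diagram for $w$ with $O(n^2)$ cells. Let $N(x)$ be the number of its cells
which are sent into $D$ when the base vertex is placed at $x\in G$. As $G$ acts freely
on the cells of $X$, we have
\begin{equation}\label{sum}
\sum_{x\in G}N(x)\leq |D|\cdot O(n^2).
\end{equation}
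If $N(x)=0$, then $yw=y$ for all $y$ over $x$. For any $x$, at most two vertices
$y$ over $x$ satisfy $\one_U(y)\neq\one_U(yw)$, because $w$ permutes the fiber and $U$
meets the fiber at most once.
\end{proof}

\subsection{An energy estimate}

Let $\sP$ be the Markov operator of the lazy simple random walk on $Y$, which stays
in place with probability $1/2$ and otherwise follows a uniformly chosen generator or
inverse generator. It is symmetric and non-negative on $\ell^2$. Put $\Delta=1-\sP$.
If $f$ agrees with $\one_U$ outside a finite set, define
\[ E_t(f)=\frac12\sum_{y,z}\sP^t(y,z)\big(f(y)-f(z)\big)^2
 =\langle f,(1-\sP^t)f\rangle . \]
Both sums have finitely many non-zero terms, and they agree by the symmetry of $\sP$.

\begin{proposition}\label{energy}
There is a function $\varphi$ with values in $[0,1]$, equal to $\one_U$ outside a
finite set, such that $E_1(\varphi)\leq 2\beta(Y)/n$.
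\end{proposition}
\begin{proof}
Let $u,v$ be words of length at most $(6\kappa+3)n$ which represent elements
outside $B(6\kappa n)$. We claim that
\begin{equation}\label{detour}
\#\{y : |y|\leq4n,\ \one_U(yu)\neq\one_U(yv)\}\leq\beta(Y).
\end{equation}
Indeed, let $q$ label a path from $u$ to $v$ outside $B(6n)$, as provided by the linear
divergence. For $|y|\leq 4n$, the path labeled $q$ at $yu$ lies over the complement of
$B(2n)$, hence over $U_n$. Therefore $\one_U(yu)=\one_U(yuq)$. Now apply the definition of
$\beta(Y)$ to the word $v^{-1}uq$ and the vertices $yv$.

Let $w_+$ and $w_-$ be the words of length $(6\kappa+2)n$ read along the two halves of a
bi-infinite geodesic through $1$. Put
\[ \chi(y)=\one_U(yw_+),\qquad
\psi(y)=\begin{cases}\chi(y)&\text{if } |y|\leq3n,\\ \one_U(y)&\text{if } |y|>3n.\end{cases} \]
The function $\psi$ agrees with $\one_U$ outside a finite set. If $|y|>3n$, then one of the
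paths labeled $w_\pm$ at $y$ lies over $U_n$, so $\one_U(y)$ equals $\one_U(yw_+)$ or
$\one_U(yw_-)$. By (\ref{detour}), $\psi$ and $\chi$ differ at no more than $\beta(Y)$
vertices over $B(4n)$.

Let now $u$ be a word of length at most $n$. If $|y|>3n$ and $|yu|>3n$, then the path
between these vertices lies over $U_n$, and $\psi(y)=\psi(yu)$. Otherwise both vertices lie
over $B(4n)$. Applying (\ref{detour}) to $w_+$ and $uw_+$, we find that
$\psi(y)\neq\psi(yu)$ for at most $3\beta(Y)$ vertices $y$. Averaging over the words $u$
traced by $n$ steps of the walk gives $E_n(\psi)\leq2\beta(Y)$.

Put $a_j=\langle\psi,\Delta\sP^j\psi\rangle$. Since $\Delta\psi$ has finite support, we have
\[ E_n(\psi)=\sum_{j<n}a_j,\qquad
a_j-a_{j+1}=\langle\Delta\psi,\sP^j\Delta\psi\rangle\geq0,\qquad
a_{2n}=E_1(\sP^n\psi). \]
Hence $\varphi=\sP^n\psi$ satisfies $E_1(\varphi)\leq E_n(\psi)/n$.
\end{proof}

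\subsection{Covering walls by balls}\label{balls}

A one-ended virtually nilpotent group is semistable, since a subgroup of finite
index has an infinite cyclic central subgroup of infinite index \cite{Mi1}. We may thus
assume that $G$ is not virtually nilpotent. By the theorems of Gromov and
Varopoulos (see \cite{Wo}), the return probabilities of the walk on $G$ then decay faster
than any power. They dominate those on $Y$, so that
\begin{equation}\label{heat}
\|\sP^j(y,\cdot)\|_2=\sP^{2j}(y,y)^{1/2}\leq C(j+1)^{-3}.
\end{equation}

A {\em cover} of a wall is a finite family of balls $B(y_i,\rho_i)$ in $Y$, with integer
radii $\rho_i\geq1$, such that each edge of the wall has both end points in one of the balls.
Its {\em cost} is $\sum\rho_i^2$.

\begin{proposition}\label{cost}
Some admissible set has a wall with a cover of cost at most $C\beta(Y)/n$.
\end{proposition}
\begin{proof}
Take $\varphi$ from Proposition \ref{energy} and put $A=\{\varphi>1/2\}$. Let
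$e(y)=\sum_s(\varphi(y)-\varphi(ys))^2$, where $s$ runs over the generators and their
inverses. We view $e$ as a measure, of total mass at most $C\beta(Y)/n$.

The function $f=\min(\varphi,1-\varphi)$ has finite support and satisfies
$|\Delta f|\leq e^{1/2}$. By (\ref{heat}) and the Cauchy--Schwarz inequality,
\[ f(y)=\sum_{j\geq0}\sP^j\Delta f(y)\leq C\sum_{j\geq0}(j+1)^{-3}\,e(B(y,j))^{1/2}. \]
If $y$ is an end point of an edge of $\partial A$, then $f(y)\geq1/4$ or
$e(y)\geq1/16$. In either case there is $j=j(y)$ with $e(B(y,j))\geq\eta(j+1)^2$,
where $\eta>0$ is a constant.

Among these finitely many balls choose a maximal disjoint family $B(y_i,j_i)$, greedily in
order of decreasing radius. The balls $B(y_i,2j_i+1)$ cover the wall, and their cost is at
most $4e(Y)/\eta$.
\end{proof}

From now on we fix an admissible set $A$ and a cover of $\partial A$ whose cost is
{\em minimal among all such pairs}. Assign each edge of $\partial A$ to one ball which
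contains it. By Lemma \ref{far}, some edge of $\partial A$ has an end point $y_0$ with
$|y_0|\geq n$.

In a group with quadratic Dehn function, a loop of length $t$ bounds a diagram of
diameter $O(t)$ \cite{P1}. So there is $\varepsilon>0$ such that, for large $n$, all
loops at $p(y_0)$ of length at most $20\varepsilon n+1$ are null homotopic in $X_D$, and
$B(p(y_0),10\varepsilon n)$ misses $B(r)$. Then $p$ maps the subcomplex spanned by
$B(y_0,10\varepsilon n)$ isomorphically onto the one spanned by $B(p(y_0),10\varepsilon n)$.
We assume $n$ large and identify these subcomplexes.

Cochains will have coefficients in $\Z/2$. As $X$ is simply connected and has end-depth at
most $2t$ at radius $t$, the identification gives:

\smallskip
\noindent $(\ast)$ {\em A $1$-cocycle on $Y$ supported in $B(y_0,3\varepsilon n)$ equals
$\delta\one_F$ for some finite set $F$. Adding it to $\partial A$ therefore yields the wall of
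another admissible set.}
\smallskip

Let $\lambda$ be the maximal length of a relator, and put $B_i=B(y_i,\rho_i+\lambda)$. Call
the indices $i$ and $j$ {\em adjacent} if $B_i$ meets $B_j$. This holds whenever some $2$-cell
has edges assigned to both $i$ and $j$. For a set $I$ of indices, let $z_I$ be the sum of the
edges assigned to members of $I$. Finally, let $T_i$ be the set of values of $d(y_0,\cdot)$ on
$B_i$. It is an interval of at most $(2\lambda+3)\rho_i$ integers, and the intervals of
adjacent indices intersect.

\begin{lemma}\label{long}
There is a component of the adjacency graph whose intervals cover all integers of
$[0,\varepsilon n]$. Consequently $\beta(Y)\geq n^2/C$.
\end{lemma}
\begin{proof}
Let $I$ be the component of an index whose ball contains $y_0$. Then $z_I$ is a cocycle. If
it were supported in $B(y_0,\varepsilon n)$, then by $(\ast)$ we could delete it from the wall
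and discard the balls of $I$, which would lower the cost. This proves the first claim. It
follows that $\varepsilon n\leq(2\lambda+3)\sum\rho_i^2$, and Proposition \ref{cost} gives the
second.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{main}}

Suppose that $L_{n-1}\neq L_n$ for infinitely many $n$, and let $Y$ be the corresponding abelian
critical coverings. We will show that $\beta(Y)=o(n^2)$. This contradicts Lemma \ref{long}, so
that the claim follows from Lemma \ref{ML}.

The group $H_1(X_D)$ is generated by the boundaries of the cells in $D$. We give it the
associated word norm. Fix $M$. Only finitely many elements have norm at most $M$, so there is
$k$ such that those of them which lie in $L_k$ lie in every $L_n$.

Let $w$ and $N(x)$ be as in Lemma \ref{count}. If $yw\neq y$ for some $y$ over $x$, then the
class of the loop labeled $w$ at $x$ is not in $L_n$. This loop meets $B(2k)$ for at most
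$C|B(2k)|\,n$ values of $x$. For any other $x$ its class lies in $L_k\sm L_n$, hence has norm
greater than $M$, and so $N(x)>M$. From (\ref{sum}) we derive
\[ \beta(Y)\leq C|B(2k)|\,n+Cn^2/M . \]
As $M$ is arbitrary, $\beta(Y)=o(n^2)$. \qed

\subsection{Thin walls}

Let $H^2_c(X)$ be the group of finitely supported $2$-cochains on $X$, with coefficients in
$\Z/2$, modulo the coboundaries of finitely supported $1$-cochains.

\begin{proposition}\label{stabilizer}
If $G$ is not semistable, then some non-zero class in $H^2_c(X)$ has infinite stabilizer in $G$.
\end{proposition}
\begin{proof}
By Lemma \ref{ML}, some $D$ admits critical coverings of arbitrarily large radius. For each
such large radius $n$ we fix one covering and the data of Section \ref{balls}. By Lemma
\ref{count} the cost is at most $Cn$. In particular $\rho_i\leq C\sqrt n$, so that
$B_i\subset B(y_0,2\varepsilon n)$ whenever $T_i$ meets $[0,\varepsilon n]$.

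\smallskip
{\em Step 1: strands.} A {\em window} is an interval of integers $J\subset[0,\varepsilon n]$.
Consider the adjacency graph on the indices $i$ for which $T_i$ meets $J$. A component $\cC$ of
this graph is a {\em strand over $J$} if its intervals cover $J$. For $J'\subset J$ put
\[ m(\cC,J')=\sum_{i\in\cC}\rho_i\,|T_i\cap J'| , \]
and call $m(\cC,J)/|J|$ the {\em density} of the strand. It is at least $1$.

A connected family whose intervals cover a window $J'$ has a connected subfamily whose
intervals all meet $J'$ and still cover it. Indeed, take a shortest chain from an interval
containing $\min J'$ to one containing $\max J'$. Thus a strand over $J$ contains a strand over
each smaller window. Also, by Lemma \ref{long}, the largest window carries a strand, whose
density is at most $C$ by the bound on the cost.

Let $\theta$ be the lower limit of the densities of all strands, for all $n$, as
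$|J|\to\infty$. Then $1\leq\theta<\infty$. Choose $\ell$ such that every strand with
$|J|\geq\ell$ has density at least $0.9\,\theta$. In what follows, $\cC$ is a strand of density
at most $1.1\,\theta$ over a window $J$, and $|J|$ tends to infinity.

Cut $J$ into consecutive windows of size $\ell$, ignoring a remainder. Each of them satisfies
$m(\cC,J')\geq0.9\,\theta\ell$. Hence, for large $|J|$, at least half of them satisfy
\begin{equation}\label{good}
m(\cC,J')<1.8\,\theta\ell .
\end{equation}
For such a window, $\cC$ contains exactly one strand $\cC'$ over $J'$. The members of $\cC$
whose intervals meet $J'$ have total radius less than $1.8\,\theta\ell$. So there is $K$,
independent of $J$, which bounds the sizes of their intervals and the diameter of
$\bigcup_{i\in\cC'}B_i$. Call $J'$ {\em good} if it satisfies (\ref{good}) and lies at distance
greater than $K$ from $\min J$. The number of good windows tends to infinity.

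\smallskip
{\em Step 2: slices.} Let $J'$ be good. Let $I(J')\subset\cC$ consist of the indices whose
intervals lie below $J'$, together with the components over $J'$ whose intervals miss
$\max J'$. All intervals of $I(J')$ lie below $\max J'$. Any other member of $\cC\sm\cC'$ either
has its interval above $J'$, or belongs to a component over $J'$ whose intervals all lie above
$\min J'$. In both cases it is not adjacent to $I(J')$.

Call an index {\em low} if its interval lies below $J$. We have shown that an index outside
$I(J')$ which is adjacent to $I(J')$ is either low or in $\cC'$. Moreover, every member of $\cC$
adjacent to a low index lies in $I(J')$, because $J'$ is far from $\min J$.

Let $c(J')$ be the restriction of $\delta z_{I(J')}$ to the cells having no edge assigned to a
low index. Since the whole wall is a cocycle, each cell in the support of $c(J')$ has an edge
assigned to $\cC'$. Thus this support has diameter at most $K$. On the remaining cells,
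$\delta z_{I(J')}$ coincides with $\delta z_{\cC}$, which does not depend on $J'$. Therefore
any two good windows satisfy
\begin{equation}\label{cobound}
c(J')+c(J'')=\delta\big(z_{I(J')}+z_{I(J'')}\big).
\end{equation}
These cochains are supported in $B(y_0,2\varepsilon n)$, so they may be viewed in $X$. There all
the $c(J')$ represent one class in $H^2_c(X)$.

\smallskip
{\em Step 3: this class is non-zero for large $|J|$.} Suppose that it vanishes. There are only
finitely many $G$-orbits of $2$-cochains whose support has diameter at most $K$. Hence there is
$K'$, independent of $J$, such that each $c(J')$ is the coboundary of a cochain $b(J')$ supported
in a ball of radius $K'$ centered in $B(y_0,2\varepsilon n)$.

Let $J'$ and $J''$ be the first and the last good windows. By (\ref{cobound}), the cochain
\[ z_{I(J')}+z_{I(J'')}+b(J')+b(J'') \]
is a cocycle, and by $(\ast)$ we may add it to the wall. To cover the new wall, we add two balls
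of radius $K'$ and discard the balls in the symmetric difference of $I(J')$ and $I(J'')$. The
latter contains all members of $\cC$ whose intervals lie strictly between $J'$ and $J''$. Their
number tends to infinity, since every good window is met by an interval of size at most $K$.
This contradicts the minimality of the cost.

\smallskip
Finally, the values of $d(y_0,\cdot)$ on the support of $c(J')$ lie within $K$ of $J'$. So the
number of distinct cochains $c(J')$ tends to infinity. They fall into a fixed finite set of
$G$-orbits. Some orbit $Gc$ thus contains arbitrarily large sets of distinct cochains having the
same non-zero class, and the stabilizer of $[c]$ is infinite.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

A {\em quasi-line} is a connected bounded neighborhood of a coarsely embedded copy of $\Z$ in the
Cayley graph. It {\em separates} if at least two components of its complement are {\em deep}, that
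is, not contained in any bounded neighborhood of it. Papasoglu \cite{P2} proved that a one-ended
finitely presented group with a separating quasi-line is commensurable to a surface group or
splits over a two-ended subgroup. The next lemma is in the spirit of Farrell \cite{Fl}.

\begin{lemma}\label{line}
If an infinite finitely generated subgroup fixes a non-zero class $[c]\in H^2_c(X)$, then $G$ has a
separating quasi-line.
\end{lemma}
\begin{proof}
Let $(h_i)_{i\in\Z}$ be a geodesic in a Cayley graph of the subgroup, with $h_0=1$. It is coarsely
embedded in $G$. Choose cochains $x_i$, supported uniformly close to $h_i$, with
$\delta x_i=h_ic+h_{i+1}c$. Put $z=\sum_{i\in\Z}x_i$ and $z^+=\sum_{i\geq0}x_i$. Then
$\delta z^+=c$ and $\delta z=0$, so $z=\delta f$ for some $f:G\to\Z/2$.

Let $\Sigma$ be a quasi-line about the $h_i$ which contains the support of $z$. The function $f$ is
constant on each complementary component. We claim that it takes both values on deep components.
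By symmetry it suffices to rule out that $f=0$ on all deep components.

Call a vertex positive if the least index $i$ of a nearest $h_i$ satisfies $i\geq0$, and negative
otherwise. In any bounded neighborhood of $\Sigma$, only finitely many vertices are within
distance $\lambda$ of a vertex of the opposite sign. Give each edge leaving $\Sigma$ the sign of
its end point in $\Sigma$.

For all but finitely many components $Z$, no $2$-cell contains both a positive and a negative edge
of $\delta\one_Z$. The positive part of $\delta\one_Z$ is then a cocycle, hence the coboundary of a
function which vanishes on $\Sigma$. That function is constant on $Z$, so the edges of
$\delta\one_Z$ all have the same sign. We call $Z$ positive or negative accordingly.

Let $\Sigma'$ be the union of $\Sigma$ and of those among the finitely many remaining components
on which $f=1$. By assumption, $\Sigma'$ lies in a bounded neighborhood of $\Sigma$. Let $f^+$ be
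equal to $f$ on the positive vertices of $\Sigma'$ and on the positive components, and zero
elsewhere. Then $\delta f^+$ agrees with $z$ far out in the positive direction and vanishes far out
in the negative direction. Thus $z^++\delta f^+$ has finite support. Its coboundary is $c$, which
contradicts $[c]\neq0$.
\end{proof}

Suppose now that $G$ has no infinite locally finite subgroup and is not semistable. The stabilizer
given by Proposition \ref{stabilizer} contains an infinite finitely generated subgroup. Surface
groups are semistable, so Lemma \ref{line} and Papasoglu's theorem show that $G$ splits over a
two-ended subgroup $E$.

By \cite{CM}, $E$ is not commensurated. Hence $E\cap gEg^{-1}$ is finite for some $g$, so some
segment of the Bass--Serre tree has finite pointwise stabilizer. Also $G$ fixes no end of the tree,
since otherwise it would be an ascending HNN-extension of $E$, and would commensurate $E$. By
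\cite[Theorem 2.1]{MO}, a group with such a minimal action is virtually cyclic or acylindrically
hyperbolic. The first case is excluded as $G$ is one-ended. In the second case the asymptotic cones
of $G$ have cut points \cite{Si}, contrary to the linear divergence. This proves Theorem
\ref{main}. \qed

\section{Proof of Theorem \ref{lattices}}

\subsection{Preliminaries on rays}

Let $G$ be finitely presented and one-ended, and let $D$ and $r\geq1$ be as in Section
\ref{prelim}. From now on, constants do not depend on $D$ or $r$. We choose the presentation so that
each subgroup under consideration is generated by the generators it contains. Its cosets then span
connected subgraphs.

A {\em ray} is a proper infinite edge path. For every $m\geq r$, its lift to the universal covering
of $X_D$ eventually stays in one component of the preimage of $U_m$. For rays with the same origin,
we write $\alpha\approx\alpha'$ if their lifts from a common point end in the same component for
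every $m$. This equivalence relation is preserved when both rays are preceded by the same path.

\begin{definition}
A subgroup $P$ is {\em linearly semistable in $G$} if there is $C$ such that, for all $r$ and $D$,
any two rays in a coset $xP$ which start at $x$ and avoid $B(Cr)$ are equivalent. A subgroup
$\Lambda$ is {\em linearly connected} if there is $C$ such that each $g\in\Lambda$ is joined to $1$
by a path in $\Lambda\cap B(C|g|)$.
\end{definition}

Undistorted subgroups are linearly connected, and we shall meet distorted examples too.

\begin{lemma}\label{tosci}
If $G$ is sci and linearly semistable in itself, then it has linear sci.
\end{lemma}
\begin{proof}
Let $D$ consist of the $2$-cells which are not in $U_k$, so that $r=O(k)$. Let $\omega$ be a tail of
the base ray in $U_{Cr}$, and $\gamma$ a loop in $U_{Cr}$ at its origin. Then
$\gamma\omega\approx\omega$, which means that the class of $\gamma$ lies in every $H_m$. As $G$ is
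sci, $\gamma$ is null homotopic in $X_D$, and hence in $U_k$. It remains to recall that all loops
outside $B(2Cr)$ lie in $U_{Cr}$.
\end{proof}

The next lemma is a relative form of the linearity of the end-depth. Its proof adapts the second
proof given in \cite{FGO}.

\begin{lemma}\label{depth}
If $\Lambda$ is infinite and linearly connected, then there is $C$ such that, for $t\geq1$ and
$|x|>Ct$, some ray in $x\Lambda$ starts at $x$ and avoids $B(t)$.
\end{lemma}
\begin{proof}
We may assume that $x\Lambda$ meets $B(t)$. The intersection lies in a connected subgraph $K$ of
$x\Lambda\cap B(C_1t)$. Suppose that $|x|>3C_1t$ and that $x$ lies in a finite component $Z$ of
$x\Lambda\sm K$. Let $g\in x\Lambda x^{-1}$ take a vertex of $K$ to $x$. Then $gK$ misses $K$, so
$gK\subset Z$. The set $x\Lambda\sm Z$ is connected, infinite and disjoint from $gK$, so it misses
the finite component $gZ$ of $x\Lambda\sm gK$. Thus $gZ\subset Z\sm gK$, which is absurd.
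\end{proof}

\begin{lemma}\label{patch}
Suppose that to each vertex $x$ of a coset of $P$ with $|x|>t$ is attached a class $\alpha_x$ of
rays starting at $x$, in such a way that:
\begin{enumerate}
\item $\alpha_x=e\,\alpha_{x'}$ for every edge $e$ of the coset from $x$ to $x'$ outside $B(t)$;
\item for each $m$, the class $\alpha_x$ contains a ray in $U_m$ once $|x|$ is large.
\end{enumerate}
Then every ray of the coset which starts at $x$ and avoids $B(t)$ belongs to $\alpha_x$.
\end{lemma}
\begin{proof}
For such a ray $\gamma$ we have $\alpha_x=\gamma|_{[0,j]}\,\alpha_{\gamma(j)}$. Given $m$, take $j$
so large that $U_m$ contains both the rest of $\gamma$ and a ray of $\alpha_{\gamma(j)}$.
\end{proof}

\begin{proposition}\label{normal}
Let $\Lambda\subset P$ be finitely generated subgroups of $G$, with $\Lambda$ infinite, linearly
connected and normal in $P$. Suppose that $Q=P/\Lambda$ is infinite, and that the image of each
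$g\in P$ has length $O(|g|)$ in $Q$. Then $P$ is linearly semistable in $G$.
\end{proposition}
\begin{proof}
For each generator $s^{\pm1}$ of $P$ and each generator $a$ of $\Lambda$, write
$s^{\mp1}as^{\pm1}$ as a word in the generators of $\Lambda$. Choose $\mu$ such that the resulting
loops bound diagrams of diameter at most $\mu$. Such a loop is null homotopic in $X_D$ as soon as it
has a vertex outside $B(r+\mu)$.

Let $\gamma$ be a ray in $x\Lambda$ starting at $x$, and $u$ a word in the generators of $P$. Repeated
substitution gives a ray $\gamma^u$ in $xu\Lambda$ starting at $xu$. It is joined to $\gamma$ by a
strip of the above loops, lying within distance $\mu|u|$ of $\gamma$. If these loops are null
homotopic in $X_D$, then $\gamma\approx u\gamma^u$.

Fix a coset of $P$ and let $\pi$ be its projection to $Q$. The image $K$ of its intersection with
$B(r+\mu)$ has diameter at most $C_1r$. Call $x$ {\em free} if some geodesic ray of $Q$ starting at
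$\pi(x)$ misses $K$. Lift this ray to a ray $\upsilon$ starting at $x$. Then
$\gamma\approx u\gamma^u$ for all prefixes $u$ of $\upsilon$. When $u$ is long, $U_m$ contains both
$xu\Lambda$ and the rest of $\upsilon$. Hence $\gamma\approx\upsilon$, and so all rays in $x\Lambda$
starting at a free vertex $x$ are equivalent.

For an arbitrary $x$, consider a bi-infinite geodesic of $Q$ through $\pi(x)$. Either one half misses
$K$, or both halves leave $K$ for good after $C_1r+1$ steps. So $xu$ is free for some $u$ with
$|u|\leq C_1r+1$. For a suitable $C_2$, every ray $\gamma$ in $x\Lambda$ avoiding $B(C_2r)$ satisfies
$\gamma\approx u\gamma^u$. All such rays starting at $x$ therefore lie in one class $\alpha_x$.

By Lemma \ref{depth}, for $|x|>C_3r$ the class $\alpha_x$ contains a ray $\gamma$ in $x\Lambda$
avoiding $B(C_2r+\mu)$. For a generator $s$, the ray $\gamma^s$ avoids $B(C_2r)$ and
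$\gamma\approx s\gamma^s$. This is condition (1) of Lemma \ref{patch}, and condition (2) follows from
Lemma \ref{depth}.
\end{proof}

\begin{proposition}\label{graph}
Let $G$ be generated by subgroups $P_1,\ldots,P_k$ as in Proposition \ref{normal}. Join $i$ and $j$
when $P_i\cap P_j$ contains an infinite, finitely generated, linearly connected subgroup. If this
graph is connected and $G$ is sci, then $G$ has linear sci.
\end{proposition}
\begin{proof}
Choose the generators of $G$ in the union of the $P_i$, and let $C$ be a constant of linear
semistability for all of them. By Lemma \ref{depth}, if $|x|>C'r$, then for each of the linearly
connected subgroups $\Lambda$ involved, some ray in $x\Lambda$ starts at $x$ and avoids $B(Cr)$. So
all rays which start at $x$, avoid $B(Cr)$ and lie in some $xP_i$ belong to one class $\alpha_x$.
Every edge lies in a coset of some $P_i$. Hence Lemmas \ref{patch} and \ref{tosci} apply.
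\end{proof}

A group with an infinite finitely generated normal subgroup of infinite index is one-ended. Taking
$P=G$ we obtain:

\begin{corollary}\label{cornormal}
A sci group with an infinite, finitely generated, linearly connected normal subgroup of infinite
index has linear sci.
\end{corollary}

\subsection{Reduction to irreducible lattices}

Let $\Gamma$ be a sci lattice in a connected Lie group $\mathcal L$. We may replace $\Gamma$ by any
quasi-isometric group. Virtually free groups obviously have linear sci, and we leave them aside.

Let $\mathcal A$ be the product of the radical of $\mathcal L$ and the compact factors of a Levi
subgroup, and let $\mathcal S$ be the product of the other factors. Then $\Gamma\cap\mathcal A$ is a
uniform lattice in $\mathcal A$, and $\Gamma$ projects to a lattice in $\mathcal L/\mathcal A$ (see
\cite{Ge}). We shall also use the fact that the center of a connected semisimple Lie group is
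finitely generated and undistorted (see \cite{CMPS}).

\smallskip
{\em Case 1: $\mathcal A=\mathcal L$.} Then $\Gamma$ is virtually polycyclic \cite{Mil}, and by
\cite[Theorem 4.28]{R} we may suppose that $\mathcal L$ is simply connected and solvable. If
$\mathcal L$ is abelian, apply Corollary \ref{cornormal} to a cyclic subgroup. Otherwise let
$\mathcal N$ be the commutator subgroup if $\mathcal L$ is nilpotent, and the nilradical if it is not.
Then $\mathcal L/\mathcal N$ is a non-zero vector group, and $\Lambda=\Gamma\cap\mathcal N$ is a
uniform lattice in $\mathcal N$ \cite[Chapters II, III]{R}.

For each generator $s$ choose a path $s(\tau)$, $0\leq\tau\leq1$, from $1$ to $s$ which lifts the
linear path in $\mathcal L/\mathcal N$. If $g=s_1\cdots s_k$ lies in $\Lambda$, then the path
$s_1(\tau)\cdots s_k(\tau)$ joins $1$ to $g$ in $\mathcal N$, within distance $O(k)$ of $1$ in
$\mathcal L$. Approximating it by points of $\Lambda$ shows that $\Lambda$ is linearly connected.
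Corollary \ref{cornormal} applies.

\smallskip
{\em Case 2: $\mathcal A$ is non-compact and $\mathcal A\neq\mathcal L$.} Put
$\Lambda=\Gamma\cap\mathcal A$. The group $\Gamma$ is cocompact in the closed subgroup
$\Gamma\mathcal A$, so we may measure lengths in a word metric of the latter. Write each generator as
$s=a_s\sigma_s$ with $a_s\in\mathcal A$ and $\sigma_s\in\mathcal S$, and fix a path from $a_s$ to $1$
in $\mathcal A$.

Let $g=s_1\cdots s_k\in\Lambda$. Moving all the $a_{s_i}$ along their paths joins $g$ in $\mathcal A$
to $\sigma=\sigma_{s_1}\cdots\sigma_{s_k}$, within distance $O(k)$ of $1$. Now $\sigma$ lies in
$\mathcal A\cap\mathcal S$, which is central in $\mathcal S$. So $\sigma$ is a product of $O(k)$
generators of $\mathcal A\cap\mathcal S$, and it can in turn be joined to $1$ in $\mathcal A$ within
distance $O(k)$. Again $\Lambda$ is linearly connected, and Corollary \ref{cornormal} applies.

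\smallskip
{\em Case 3: $\mathcal A$ is compact.} We may suppose that $\mathcal L$ is semisimple without compact
factors. Then $\Gamma$ meets the center in a subgroup of finite index \cite[Corollary 5.17]{R}. If
the center is infinite, this subgroup is undistorted in $\Gamma$ and Corollary \ref{cornormal}
applies. Otherwise we may take $\mathcal L$ adjoint. A reducible lattice is virtually a product of
two infinite groups, and the corollary applies once more. Uniform lattices are treated in \cite{FO}.
There remain the irreducible non-uniform lattices.

\subsection{Lattices of higher rank}

By Margulis' arithmeticity theorem \cite{Ma}, we may suppose that $\Gamma$ is a neat subgroup of
finite index in $\mathbf G(\Z)$, where $\mathbf G\subset SL_N$ is almost $\Q$-simple and
$\Q$-isotropic. By \cite{LMR}, $|g|$ is comparable to $\log\|g\|$, up to additive and multiplicative
constants.

For a maximal parabolic $\Q$-subgroup $\mathbf P$, let $\Lambda_{\mathbf P}$ be the intersection of
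$\Gamma$ with its unipotent radical. It is a uniform lattice in the real points of that radical. For
$g\in\Lambda_{\mathbf P}$, the path $\exp(\tau\log g)$, $0\leq\tau\leq1$, has norm bounded by a fixed
polynomial in $\|g\|$. So $\Lambda_{\mathbf P}$ is linearly connected.

Let $\mathbf P'$ be opposite to $\mathbf P$, and let $\mathbf M$ be the identity component of the
common kernel of the $\Q$-characters of $\mathbf P\cap\mathbf P'$. Its real rank is one less than
that of $\mathbf G$, hence positive. By the theorem of Borel and Harish-Chandra,
$\Gamma\cap\mathbf M$ is infinite.

This group contains an element $a$ with an eigenvalue of modulus greater than $1$. Indeed, a
non-trivial element without such an eigenvalue is unipotent, by neatness. In that case the
Jacobson--Morozov theorem gives a non-trivial $\Q$-morphism $SL_2\to\mathbf M$, and we take the image
of a suitable hyperbolic element of $SL_2(\Z)$.

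For $u\in\Lambda_{\mathbf P}$, the matrices $ua^j$ and $a^j$ have the same eigenvalues. Hence
$|j|=O(|ua^j|)$. Thus $\Lambda_{\mathbf P}\rtimes\langle a\rangle$ and
$\Lambda_{\mathbf P'}\rtimes\langle a\rangle$ both satisfy the hypotheses of Proposition
\ref{normal}, and they share the undistorted subgroup $\langle a\rangle$.

Let $\mathbf P$ range over one $\mathbf G(\Q)$-conjugacy class. The groups $\Lambda_{\mathbf P}$
generate an infinite normal subgroup of $\Gamma$, which has finite index by Margulis' normal subgroup
theorem \cite{Ma}. So finitely many of them generate it. Opposition is a Zariski open condition and
$\mathbf G(\Q)$ is Zariski dense, so these finitely many parabolic subgroups have a common opposite
$\mathbf P'$ defined over $\Q$. The resulting semidirect products generate a subgroup of finite
index, and their graph is connected through $\Lambda_{\mathbf P'}$. Proposition \ref{graph} shows
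that $\Gamma$ has linear sci.

\subsection{End of the proof of Theorem \ref{lattices}}

Let finally $\Gamma$ be a torsion-free non-uniform lattice acting on a symmetric space $W$ of rank
one and dimension $d$. For $d=2$ it is free. For $d=3$ it is one-ended with
$H^2(\Gamma;\Z\Gamma)\neq0$, so it is not sci. Assume then that $d\geq4$.

Let $W_0$ be the complement of an invariant family of open horoballs at mutual distance at least $1$,
such that $\Gamma$ acts cocompactly on $W_0$. Give $W_0$ its path metric $d_0$, and fix $o\in W_0$.
We need the following familiar estimate (compare \cite{Fa}):
\begin{equation}\label{neutered}
d_0(o,x)\leq C\,d_0(o,y)+C\qquad\text{for } y\in W_0 \text{ and } x\in[o,y]\cap W_0 .
\end{equation}
To see this, let $\gamma$ be a path of length $t$ from $o$ to $y$ in $W_0$. The geodesic $[o,y]$
crosses at most $t+1$ horoballs. If it crosses $\mathcal H$ along $[a,b]$, let $\gamma_{\mathcal H}$
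be the part of $\gamma$ between the first times at which its projection to $[o,y]$ reaches $a$ and
$b$. These parts have disjoint interiors. The projection onto the closure of $\mathcal H$ does not
increase lengths. By hyperbolicity, it takes the end points of $\gamma_{\mathcal H}$ uniformly close
to $a$ and $b$, unless $[a,b]$ has bounded length. So $a$ and $b$ are joined in $\partial\mathcal H$ by
a path of length at most that of $\gamma_{\mathcal H}$ plus a constant. Summing over $\mathcal H$
gives (\ref{neutered}).

Let $K$ be the $d_0$-ball of radius $k\geq1$ about $o$. Let $\mathcal H_1,\ldots,\mathcal H_m$ be the
horoballs whose closures meet $K$, with centers $\xi_1,\ldots,\xi_m$. All geodesics from $o$ which
reach the closure of a given horoball first meet it in a set of uniformly bounded diameter. It
follows from (\ref{neutered}) that, if $x\in W_0$ and $d_0(o,x)>C'k$, then the prolongation of
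$[o,x]$ beyond $x$ misses $K$ and all the $\mathcal H_j$.

Consider a loop of such points. Its directions from $o$ avoid the $\xi_j$, hence they avoid small
disjoint round disks about the $\xi_j$ in the visual sphere. Push the loop radially to a sphere about
$o$, so large that it misses $K$ and meets each $\mathcal H_j$ only inside the corresponding disk.
Since $d\geq4$, the complement of the disks in this sphere is simply connected. The loop is thus null
homotopic in $W\sm(K\cup\bigcup_j\mathcal H_j)$.

Compose this homotopy with the retraction $W\to W_0$ which pushes each horoball onto its boundary. We
obtain a null homotopy in $W_0\sm K$. This proves Theorem \ref{lattices}. \qed

\section{Other groups with linear sci}

An undistorted subgroup $\Z^2$ satisfies the hypotheses of Proposition \ref{normal}. So Proposition
\ref{graph} applies to any one-ended sci group whose generators form a connected graph, when two of
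them are joined if they generate an undistorted $\Z^2$.

\begin{proposition}
The mapping class group of a closed orientable surface of genus at least $3$ has linear sci, and so
does ${\rm Out}(F_n)$ for $n\geq3$.
\end{proposition}
\begin{proof}
These groups are one-ended and sci, by \cite{Mi3} and \cite{BF} respectively. Their abelian subgroups
are undistorted \cite{FLM,Wi}. For the mapping class group use the Lickorish twists, whose curves have
a connected disjointness graph.

A subgroup of index two in ${\rm Out}(F_n)$ is generated by the transvections
$\rho_{ij}:x_i\mapsto x_ix_j$ and $\lambda_{ij}:x_i\mapsto x_jx_i$. For distinct $i,j,k$, the element
$\rho_{ij}$ commutes with $\lambda_{ik}$, and each of $\rho_{ij},\lambda_{ij}$ commutes with each of
$\rho_{kj},\lambda_{kj}$. Every such pair generates $\Z^2$, as one sees on the abelianization of
$F_n$, and these pairs form a connected graph.
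\end{proof}

\begin{remark}
We do not know whether the sci groups covered by Theorem \ref{main} have linear sci. The constant in
Lemma \ref{count} is proportional to the number of removed cells, which may be exponential in $r$.
\end{remark}

\end{document}
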